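# A short construction of star flows with singularities of different indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. da Luz constructed a $C^1$-open set of vector fields on $S^3\times\mathbb{RP}^2$ with an isolated star chain recurrence class containing singularities of different indices. We give a short proof of her theorem, using a model made of four affine boxes and only classical hyperbolic theory. The proof works on every closed 5-manifold and gives vector fields that are star on the whole manifold.

## 1. Introduction

Let $M$ be a closed manifold, and let $\phi_Y^t$ be the flow of a $C^1$ vector field $Y$ on $M$. The field is *star* if all zeros and periodic orbits of all $C^1$-nearby fields are hyperbolic.

Write $p\rightsquigarrow q$ if for every $\varepsilon>0$ there are points $p=p_0,\dots,p_n=q$, with $n\ge1$, and times $t_k\ge1$ such that $d(\phi_Y^{t_k}p_k,p_{k+1})<\varepsilon$. The chain recurrent set is $CR(Y)=\{p:p\rightsquigarrow p\}$. Its *chain recurrence classes* are the classes of the relation $p\rightsquigarrow q\rightsquigarrow p$.

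**Previous results.** For generic star fields in dimension 3 (Morales–Pacifico–Pujals [MPP]) and dimension 4 (Shi–Gan–Wen [SGW]), all zeros in one class have the same stable dimension. Bonatti–Li–Yang [BLY] found a class that robustly contains zeros of different stable dimensions, but their field is not star. Bonatti–da Luz [BdL] give a three-dimensional star example, but the connection between its zeros is not robust.

Da Luz [dL, Theorem 1] obtained both properties together. On $S^3\times\mathbb{RP}^2$ she found a $C^1$-open set of fields, each star in an open set $U$ whose maximal invariant set is a chain recurrence class. This class contains zeros of stable dimensions 3 and 2, both accumulated by periodic orbits.

Her proof joins a geometric Lorenz attractor to a Lorenz repeller through a plug. It then takes the product with a flow on $\mathbb{RP}^2$, performs a surgery, and applies the $C^1$ connecting lemma. The star property comes from the theory of multisingular hyperbolicity [BdL], later simplified in [CLYZ]. We know of no other proof, and recent work such as [PYYZ] still refers to [dL] for the example.

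**Theorem.** *Let $M$ be any closed 5-manifold. There are an open set $U\subset M$ and a nonempty $C^1$-open set $\mathcal U$ of vector fields such that every $Y\in\mathcal U$ has the following properties.*

1. *$Y$ is star on all of $M$.*
2. *The maximal invariant set of $Y$ in $U$ is a chain recurrence class $C$. The other classes are finitely many hyperbolic zeros.*
3. *$C$ contains exactly two zeros $\sigma_1,\sigma_2$, with $\dim W^s(\sigma_1)=3$ and $\dim W^s(\sigma_2)=2$.*
4. *Both zeros belong to $\overline{\mathrm{Per}(Y)}$.*

Taking $M=S^3\times\mathbb{RP}^2$ gives da Luz's theorem.

**What is new.** The statement goes beyond [dL, Theorem 1] in allowing any $M$ and in controlling the dynamics outside $U$. The main contribution is the proof. It needs no Lorenz attractor, connecting lemma or multisingular hyperbolicity, and all estimates are made on the unperturbed affine model. It rests on three ideas.

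* The star property follows from the absence of bounded orbits of certain bivectors, a condition that is open by compactness. This adapts the bounded-orbit criteria of Sacker–Sell [SS] and Mañé [Ma]. At regular points, the action on these bivectors is the reparametrized linear Poincaré flow of [dL]. Exterior powers are also used in [AS].
* One affine horseshoe gives the robust connections in both time directions. It is a blender [BD], two-sided as in [NP], and we combine it with strong invariant curves as in [BDU]. We prove the one property of it that we need.
* A Lyapunov function of the kind constructed by Wilson–Yorke [WY] extends the model to $M$, adding only finitely many hyperbolic zeros to the chain recurrent set. We include the construction.

## 2. Standard facts

"Near" always refers to the $C^1$ topology. We use the following textbook results.

**(F1)** [Co] The chain recurrent set, and the maximal invariant set in a fixed compact set, depend upper semicontinuously on the field. Chain recurrence classes of flows are connected.

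**(F2)** [FH, PM] Suppose the maximal invariant set $K$ in a compact set $A$ lies in $\operatorname{int}A$, and is a hyperbolic zero or a transitive hyperbolic set. Then the same holds for nearby fields. The set $W^s(K)=\{q:\omega(q)\subset K\}$ is the union of the stable manifolds of the orbits of $K$. By the shadowing lemma, a transverse intersection point of stable and unstable manifolds of orbits of a transitive hyperbolic set is a limit of periodic points.

**(F3)** [PM] Compact parts of the stable and unstable manifolds of hyperbolic zeros and periodic orbits vary $C^1$-continuously with the field. If a disc of dimension $\dim W^u(\sigma)$ meets the stable manifold of a hyperbolic zero $\sigma$ transversally, then every compact disc in $W^u(\sigma)$ is a $C^1$ limit of discs in its forward images. This is the inclination lemma.

**(F4)** (Strong unstable manifold theorem [HPS, §5].) Let $\Lambda_Y$ be the maximal invariant set of $Y$ in a fixed compact set. Suppose a continuous invariant line field $E$ over $\Lambda_X$ satisfies
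$$\|D\phi_X^t|_E\|\ge C_0^{-1}e^{r_2t},\qquad \|D\phi_X^t|_{TM/E}\|\le C_0e^{r_1t}\qquad(t\ge0),$$
where $0<r_1<r_2$. Fix $r\in(r_1,r_2)$. For $Y$ near $X$ and $p\in\Lambda_Y$, the set
$$W^{uu}_Y(p)=\{q: d(\phi_Y^{-t}q,\phi_Y^{-t}p)=O(e^{-rt})\text{ as }t\to+\infty\}$$
is an injectively immersed $C^1$ curve. If $Y_n\to X$ and $\Lambda_{Y_n}\ni p_n\to p$, then every compact arc of $W_X^{uu}(p)$ is a $C^1$ limit of arcs of $W^{uu}_{Y_n}(p_n)$.

## 3. The model

The model has a cross-section $\Sigma=[-5,5]^4$, with coordinates $(a,x,y,b)$, and four boxes $B_i$, $i\in\{\pm1,\pm2\}$. The coordinate $b$ selects the box that an orbit visits next, and $a$ records the box it has just left. Put
$$I_i=\{p\in\Sigma:|b-i|\le\tfrac13\},\qquad O_i=\{p\in\Sigma:|a-i|\le\tfrac13\}.$$
The involution $\iota(a,x,y,b)=(-b,-y,-x,-a)$ exchanges $I_i$ and $O_{-i}$. Let $\mu=\log\frac43$, and let $\kappa\ge10$ be a constant large enough to satisfy (5) below.

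**The junction** is the following ball with eight legs in $\mathbb R^4\times\mathbb R$:
$$J=\Big(\bigcup_iO_i\times[-\tfrac12,0]\Big)\cup\Big(\Sigma\times[-\tfrac14,\tfrac14]\Big)\cup\Big(\bigcup_iI_i\times[0,\tfrac12]\Big).$$
It carries the field $\partial_s$, where $s$ is the last coordinate. We identify $\Sigma$ with $\Sigma\times\{0\}$.

**The box $B_2$** is $[-100,100]^4\times[0,1]$, with coordinates $(a,x,y,b,z)$ and field
$$\dot a=-\kappa(a-2),\quad \dot x=-\mu(x-2),\quad \dot y=\mu(y-2),\quad \dot b=\kappa(b-2),\quad \dot z=1.$$
Its entrance is the face $z=0$ and its exit is the face $z=1$. Both have coordinates $(a,x,y,b)$.

**The box $B_1$** is $[-100,100]^5$, with field
$$\dot a=-\kappa(a-1),\quad \dot x=-4x,\quad \dot y=2y,\quad \dot b=2\kappa(b-1),\quad \dot z=-z.$$
Its entrance is the face $z=100$, with coordinates $(a,x,y,b)$. Its exit is the face $y=100$, with coordinates $(a,x,z,b)$. The $(x,y,z)$ part is the linear saddle of the geometric Lorenz model [GW].

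**The boxes $B_{-1},B_{-2}$** are mirror images. For $i=1,2$, the box $B_{-i}$ is a copy of $B_i$ with the opposite field. Entrance and exit are exchanged, and the coordinates on both faces are composed with $\iota$. Inside $B_{-i}$ we accordingly rename $-b,-a$ as $a,b$.

In all four boxes we then have
$$\dot b=\beta_i(b-i),\qquad \beta_i\in\{\kappa,2\kappa\}.\tag{1}$$
The linear part of each field is diagonal, and its entries other than $\beta_i$ are at most 4.

**Gluing.** Glue $I_i\times\{\frac12\}$ to the subset $I_i$ of the entrance of $B_i$. Glue $O_i\times\{-\frac12\}$ to the subset $O_i$ of its exit. Call these eight sets *windows*, and call the resulting compact space $N$. Extend each identification slightly beyond its window by flow-box coordinates. This gives a smooth 5-manifold around $N$, on which the fields fit together into a smooth field $X$.

The field $X$ has two zeros in $N$. The zero $\sigma_1\in B_1$ has eigenvalues $-\kappa,-4,-1,2,2\kappa$, and $\sigma_2\in B_{-1}$ has the opposite eigenvalues. Their stable dimensions are 3 and 2.

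**Symmetry.** The map $(p,s)\mapsto(\iota p,-s)$ of $J$ extends to an involution of $N$ that exchanges $B_i$ with $B_{-i}$ and sends $X$ to $-X$. So every statement below has a mirror image, with time reversed and $\sigma_1,\sigma_2$ exchanged.

**Return maps.** Let $F_i$ be the partially defined return map to $\Sigma$ along orbits in $N$ that pass through $B_i$. Then $F_{-i}=\iota F_i^{-1}\iota$. Writing $\mathbf 2=(2,2,2,2)$, integration gives
$$F_{\pm2}(p)=\pm\mathbf 2+\operatorname{diag}\big(e^{-\kappa},\tfrac34,\tfrac43,e^{\kappa}\big)(p\mp\mathbf 2)$$
and
$$F_1(a,x,y,b)=\big(1+e^{-\kappa\tau}(a-1),\ 10^{-4}xy^2,\ 10\sqrt y,\ 1+e^{2\kappa\tau}(b-1)\big).\tag{2}$$
Here $\tau=\frac12\log(100/y)$ is the time spent in $B_1$. Since $F_1$ takes values in $\Sigma$, its domain lies in $\{0<y\le\frac14\}$, so $\tau>1$. Thus crossing a box takes time at least 1, and crossing $J$ takes time exactly 1.

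A point of $I_1$ whose orbit enters $B_1$ and stays there lies in $\{y=0,\ b=1\}$. A point of $O_1$ whose backward orbit does so lies in $\{a=1,\ x=y=0\}$. Conversely,
$$\begin{aligned}\Sigma\cap\{y=0,\ b=1\}&\subset W^s(\sigma_1),\\ \Sigma\cap\{a=1,\ x=y=0\}&\subset W^u(\sigma_1),\\ \Sigma\cap\{a=-1,\ x=0\}&\subset W^u(\sigma_2),\end{aligned}\tag{3}$$
where the last line is the mirror image of the first.

**Embedding.** A small neighbourhood of $N$ is a 5-ball (around $J$) with four 1-handles (around the $B_i$). It is orientable, because each $F_i$ has positive Jacobian. An orientable 5-ball with 1-handles embeds in $\mathbb R^5$, as a neighbourhood of a wedge of circles. We may therefore regard $N$ as a subset of a chart of $M$, with $X$ defined near $N$.

Let $\Lambda$ be the maximal invariant set of $X$ in $N$.

**Lemma 1.** *We have $\Lambda\subset\operatorname{int}N$ and $\Lambda\cap\Sigma\subset[-2,2]^4$. Moreover, $|y|\le\frac14$ on $\Lambda\cap I_{\pm1}$.*

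*Proof.* By (2) and the description of the orbits that stay in $B_1$, we have $|y|\le\frac14$ on $\Lambda\cap I_1$ and $|x|\le\frac14$ on $\Lambda\cap O_1$. Symmetry gives the last assertion.

Suppose a point of $\Lambda\cap\Sigma$ has $|y|>2$ or $|b|>2$. It is not in $I_{\pm1}$, so it returns by $F_{\pm2}$. This multiplies the excess $|y|-2$ or $|b|-2$ by at least $\frac43$. Repeating the argument contradicts the boundedness of $\Sigma$. Hence $|y|,|b|\le2$, and by symmetry $|a|,|x|\le2$.

By (1), it follows that $|b-i|\le4e^{-\kappa}<\frac13$ on $\Lambda\cap I_i$. Likewise $|a-i|<\frac13$ on $\Lambda\cap O_i$. So $\Lambda$ meets the windows only in their interiors. Every orbit of $\Lambda$ other than the zeros crosses $\Sigma$. Inside a box each coordinate is monotone along orbits, so an orbit running between windows, or between a window and a zero, stays in the interior of the box. ∎

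## 4. Extending the field to $M$

**Lemma 2.** *The field $X|_N$ extends to a smooth field on $M$ whose chain recurrent set lies in $\Lambda\cup Z$, where $Z$ is a finite set of hyperbolic zeros outside $N$.*

*Proof.* Start with any smooth extension $X$, with flow $\phi^t$. For $p\in N\setminus\Lambda$, choose $T\in\mathbb R$ and a neighbourhood $V$ of $p$ with $\phi^T(V)\cap N=\emptyset$. Take a smooth function $g\ge0$ supported in $V$, with $g(p)>0$, and set
$$L_p=\int_0^T g\circ\phi^{-t}\,dt.$$
Then $L_p=0$ on $\Lambda$. Its derivative along $X$ is $XL_p=g-g\circ\phi^{-T}$, which equals $g$ on $N$.

Sum countably many $L_p$ with rapidly decreasing positive coefficients. This gives a smooth function $L$ with $L=0$ on $\Lambda$ and $XL>0$ on $N\setminus\Lambda$. Since $\Lambda\subset\operatorname{int}N$, we have $XL>0$ on $N'\setminus\Lambda$ for some compact neighbourhood $N'$ of $N$.

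The critical points of $L$ outside $\Lambda$ form a compact set $Z$ disjoint from $N'$. After a small perturbation of $L$ supported outside $N'$, they are nondegenerate, so $Z$ is finite. Let $\chi:M\to[0,1]$ be smooth, supported in $N'$, and equal to 1 near $N$. Replace $X$ by $\chi X+(1-\chi)\nabla L$. Now $Z$ consists of hyperbolic zeros, and $XL>0$ outside $\Lambda\cup Z$.

If $p\notin\Lambda\cup Z$, choose $\ell$ outside the finite set $L(\Lambda\cup Z)$ with $L(p)<\ell<L(\phi_X^1p)$. The trapping region $\{L\ge\ell\}$ contains $\phi_X^1p$ in its interior and does not contain $p$. So $p$ is not chain recurrent. ∎

From now on $X$ is this extension. Put $U=\operatorname{int}N$, and let $\Lambda_Y$ be the maximal invariant set of $Y$ in $N$. For $Y$ near $X$, (F1) shows that each chain recurrent orbit lies in $U$ or in a small ball about a point of $Z$. By (F1) and (F2),
$$\Lambda_Y\subset U,\qquad CR(Y)\subset\Lambda_Y\cup Z_Y,\tag{4}$$
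where $Z_Y$ is a finite set of hyperbolic zeros outside $N$.

The only zeros of $Y$ in $N$ are the continuations of $\sigma_1,\sigma_2$, which we denote by the same letters. They are the maximal invariant sets of $Y$ in $B_1$ and $B_{-1}$.

## 5. The star property

The derivative $D\phi^t_Y$ acts on bivectors and preserves the set
$$\mathcal B_Y=\big\{\xi\in\textstyle\bigwedge^2T_pM:\ p\in\Lambda_Y,\ Y(p)\wedge\xi=0\big\}.$$
Over a regular point this set consists of the bivectors $Y\wedge v$. Over a zero it contains all bivectors.

**Lemma 3.** *For $Y$ near $X$, no nonzero element of $\mathcal B_Y$ has a bounded full orbit.*

*Proof.* It suffices to treat $Y=X$. Indeed, suppose $Y_n\to X$ and each $\mathcal B_{Y_n}$ contains a nonzero bounded orbit. After rescaling and shifting time, this orbit is bounded by 2 and starts at a bivector $\xi_n$ of norm 1. Any limit point of $(\xi_n)$ is a unit element of $\mathcal B_X$ whose orbit is bounded by 2.

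At $\sigma_1$ and $\sigma_2$, no two eigenvalues add up to zero. So every nonzero bivector there has an unbounded orbit.

It remains to consider $\xi=X\wedge v$ at a point of $\Lambda\cap\Sigma$, with $v=(v_a,v_x,v_y,v_b)\neq0$ tangent to $\Sigma$. By symmetry we may assume one of the following:

* (A) $|v_y|\ge|v_x|$ and $v_y\ne0$;
* (B) $v_x=v_y=0$ and $v_b\ne0$.

We show that the forward orbit of $\xi$ is unbounded. At a return to $\Sigma$, the bivector becomes $X\wedge w$ with $w=DF_i(v)$.

Condition (B) is preserved, with $|w_b|\ge e^\kappa|v_b|$. This follows from (1), because the passage time and the $(x,y)$ components of $F_i$ depend only on $(x,y)$.

Condition (A) is preserved, with $|w_y|\ge\frac43|v_y|$. This is clear for $F_{\pm2}$. For $F_1$, formula (2) and $0<y\le\frac14$ give
$$|w_y|\ge10|v_y|,\qquad |w_x|\le10^{-3}(|v_x|+|v_y|)$$
for every $v$, which proves the claim. The same inequalities show that $|w_x|\ge|w_y|$ implies $|v_x|\ge|v_y|$ and $|v_x|\ge500|w_x|$. This proves the claim for $F_{-1}=\iota F_1^{-1}\iota$.

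We are therefore done if the orbit returns to $\Sigma$ infinitely often. Otherwise it eventually enters $B_1$ or $B_{-1}$ and stays there, carrying a vector $v$ that satisfies (A) or (B) at the entrance.

* At the entrance of $B_1$, the coefficients of $\partial_z\wedge\partial_y$ and $\partial_z\wedge\partial_b$ in $X\wedge v$ are $-100v_y$ and $-100v_b$. One of them is nonzero. The flow multiplies them by $e^{t}$ and $e^{(2\kappa-1)t}$, so the orbit is unbounded.
* For $B_{-1}$, pass to the mirror image. This is a backward orbit in $B_1$ starting on the exit face, with a vector $v$ tangent to that face and $(v_x,v_a)\ne0$. The coefficients of $\partial_y\wedge\partial_x$ and $\partial_y\wedge\partial_a$ are $200v_x$ and $200v_a$. The flow multiplies them by $e^{-2t}$ and $e^{(2-\kappa)t}$, which are unbounded as $t\to-\infty$. ∎

**Corollary 4.** *Every $Y$ near $X$ is star.*

*Proof.* For $Y$ near $X$ all zeros are hyperbolic, and by (4) every periodic orbit lies in $\Lambda_Y$. Suppose a periodic orbit through $p$ has a multiplier of modulus 1. Then some $v\notin\mathbb RY(p)$ has a bounded orbit modulo the flow direction. So $Y\wedge v\ne0$ has a bounded orbit, contradicting Lemma 3. ∎

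## 6. The chain recurrence class

Let $N_0=J\cup B_2\cup B_{-2}$. The maps $F_{\pm2}$ form an affine horseshoe in $\Sigma$, contracting in $(a,x)$ and expanding in $(y,b)$. So the maximal invariant set of $X$ in $N_0$ is a hyperbolic suspension of the full 2-shift, and it lies in $\operatorname{int}N_0$. By (F2), for $Y$ near $X$ the maximal invariant set $K_Y$ in $N_0$ is a transitive hyperbolic set.

A *standard segment* is a segment
$$\{(a,x,y)\}\times[-4,4]\subset\Sigma\qquad\text{with } |a|,|x|\le2,\ |y|\le\tfrac14.$$

**Lemma 5.** *There is $\varepsilon>0$ such that, for $Y$ near $X$, every arc in $M$ at $C^1$ distance less than $\varepsilon$ from a standard segment meets $W^s(K_Y)$.*

We call such arcs *good*.

*Proof.* Call a $C^1$ curve $b\mapsto(a(b),x(b),y(b),b)\in\Sigma$, defined for $|b|\le3$, *vertical* if
$$|a|,|x|\le3,\qquad |y|\le1,\qquad |a'|,|x'|,|y'|\le\tfrac1{100}.$$
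For small $\varepsilon$ and $Y$ near $X$, sliding a good arc along the flow into $\Sigma$ gives an arc that contains a vertical curve. So it suffices to treat vertical curves.

Along a vertical curve, $y$ varies by at most $0.06$. Hence either $y\ge-0.1$ throughout, or $y\le0.1$ throughout. In the first case, $F_2$ maps the subarc $b\in2+e^{-\kappa}[-6,2]$ onto a graph over $[-4,4]$ with
$$|a|,|x|\le2.75,\qquad -0.8\le y\le\tfrac23,\qquad |a'|,|x'|,|y'|\le\tfrac43e^{-\kappa}\cdot\tfrac1{100}.$$
In the second case use $F_{-2}(p)=-F_2(-p)$ in the same way.

These bounds are strictly better than those defining vertical curves. The orbit segments involved have duration 2 and lie in a fixed compact subset of $\operatorname{int}N_0$. Therefore, for $Y$ near $X$, every vertical curve has a compact subarc that the flow carries, inside $N_0$, onto a vertical curve at the next return.

Iterating gives nested compact subarcs. A point in their intersection has its forward orbit in $N_0$, and so lies in $W^s(K_Y)$. ∎

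**Lemma 6.** *For $Y$ near $X$, each of the following contains a good arc: $W^u(\sigma_1)$, $W^u(\sigma_2)$, and the strong unstable curve $W_Y^{uu}(p)$ of every $p\in\Lambda_Y\cap I_{\pm1}$.*

*Proof.* For $X$, the two unstable manifolds contain standard segments, by (3). So (F3) gives the first two assertions.

For the third, we apply (F4) to $E=\mathbb R\partial_b$. This line field is continuous across the windows and invariant under $X$. Measure vectors by the Euclidean norm of each piece of $N$; this is uniformly equivalent to any Riemannian norm.

An orbit segment in $\Lambda$ of duration $t$ crosses at most $t+1$ windows and spends time at least $(t-1)/2$ in the boxes. By (1), it stretches $\partial_b$ by at least $e^{\kappa(t-1)/2}$.

Within each piece, the growth rate on $TM/E$ is at most 4. At a window, the change of frame sends $\partial_s$ to $X$, and sends the other coordinate vectors to coordinate vectors, up to sign. There the components of $X$ are $O(\kappa)$, and the component transverse to the face has modulus at least 1. So the change of frame and its inverse have norm at most $c\kappa$, for an absolute constant $c\ge1$. The total growth on $TM/E$ is thus at most $(c\kappa)^{t+1}e^{4t}$. Hence (F4) applies, provided that $\kappa$ was chosen with
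$$r_1:=4+\log(c\kappa)<r_2:=\kappa/2.\tag{5}$$

By Lemma 1, each $p\in\Lambda\cap I_{\pm1}$ lies on a standard segment. Flow this segment backwards under $X$. Its points differ from the orbit of $p$ only in the coordinate $b$, which stays in $[-4,4]$ by (1). The segment therefore passes through each exit window together with $p$. After a backward passage through $B_i$ it satisfies $|b-i|\le6e^{-\kappa}<\frac13$, so it also passes through the entrance window.

The segment thus stays in $N$, and its length at time $-t$ is at most $8e^{-\kappa(t-1)/2}$. So it lies in $W_X^{uu}(p)$. The assertion for $Y$ near $X$ follows from (F1), (F4) and the compactness of $I_{\pm1}$. ∎

**Proposition 7.** *For $Y$ near $X$, the set $\Lambda_Y$ is a chain recurrence class.*

*Proof.* Let $p\in\Lambda_Y$. We claim that some $q\in W^s(K_Y)$ satisfies $\alpha(q)\subset\omega(p)$. There are three cases.

* If $\omega(p)\subset N_0$, then $\omega(p)\subset K_Y$. Take any $q\in\omega(p)$.
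* If $\omega(p)$ contains a zero $\sigma_j$, take $q\in W^u(\sigma_j)\cap W^s(K_Y)$, using Lemmas 5 and 6.
* Otherwise some orbit in $\omega(p)$ meets $B_1$ or $B_{-1}$. It cannot stay in that box for its whole past, since $\omega(p)$ contains no zero. So it entered through the entrance window. As $\Lambda_Y$ lies near $\Lambda$, which meets the windows only in their interiors, the orbit had just crossed $\Sigma$ at a point $p'\in I_{\pm1}$. By Lemmas 5 and 6 there is $q\in W_Y^{uu}(p')\cap W^s(K_Y)$. Then $\alpha(q)=\alpha(p')\subset\omega(p)$.

This proves the claim. For $u\in\alpha(q)$ and $k\in\omega(q)\subset K_Y$ we get $p\rightsquigarrow u\rightsquigarrow q\rightsquigarrow k$. The mirror argument, applied to $-Y$, gives $k'\rightsquigarrow p$ for some $k'\in K_Y$. Since $K_Y$ is transitive, all of $\Lambda_Y$ lies in one class. That class is connected and contained in $\Lambda_Y\cup Z_Y$ by (4), so it equals $\Lambda_Y$. ∎

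## 7. Periodic orbits near the zeros

**Proposition 8.** *For $Y$ near $X$, both $\sigma_1$ and $\sigma_2$ belong to $\overline{\mathrm{Per}(Y)}$.*

*Proof.* By symmetry it suffices to treat $\sigma_1$. Let $P$ be the periodic orbit of $X$ through $\mathbf 2$. Its unstable manifold contains the disc $\Sigma\cap\{a=x=2\}$. By (3), this disc meets $W^s(\sigma_1)$ at $(2,2,0,1)$. The intersection is transverse, since the tangent spaces are spanned by $\partial_y,\partial_b$ and by $\partial_a,\partial_x,\partial_s$. It therefore persists for $Y$ near $X$ and the continuation $P_Y\subset K_Y$.

Let $\gamma\subset W^u(\sigma_1)$ be a good arc. By the inclination lemma, $W^u(P_Y)$ contains arcs $\gamma_n$ converging to $\gamma$ in the $C^1$ topology. For large $n$ they are good, so there are points $q_n\in\gamma_n\cap W^s(K_Y)$. Each $q_n$ lies in the chain recurrence class of $K_Y$, which is $\Lambda_Y$.

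By (F2), $q_n$ lies on the stable manifold of an orbit of $K_Y$. This manifold and $W^u(P_Y)$ both have dimension 3. If they were not transverse at $q_n$, they would share a tangent vector $v\notin\mathbb RY(q_n)$. The orbit of $v$ would be bounded in both time directions, and so would that of $Y\wedge v$. This contradicts Lemma 3.

The intersection is therefore transverse, and $q_n\in\overline{\mathrm{Per}(Y)}$ by (F2). Passing to a limit, $\overline{\mathrm{Per}(Y)}$ contains a point of $\gamma\subset W^u(\sigma_1)$. Being closed and invariant, it contains $\sigma_1$. ∎

**Proof of the Theorem.** Let $\mathcal U$ be an open neighbourhood of $X$ on which the finitely many statements above hold. For $Y\in\mathcal U$, the maximal invariant set in $U$ is $C=\Lambda_Y$, by (4). Item 1 is Corollary 4. Item 2 follows from Proposition 7 and (4). Item 3 holds because the only zeros in $N$ are the continuations of $\sigma_1$ and $\sigma_2$. Item 4 is Proposition 8. ∎

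## References

[AS] V. Araújo, L. Salgado, *Dominated splitting for exterior powers and singular hyperbolicity*, arXiv:1204.4843.

[BD] C. Bonatti, L. J. Díaz, *Persistent nonhyperbolic transitive diffeomorphisms*, Ann. of Math. 143 (1996).

[BdL] C. Bonatti, A. da Luz, *Star flows and multisingular hyperbolicity*, J. Eur. Math. Soc. 23 (2021); arXiv:1705.05799.

[BDU] C. Bonatti, L. J. Díaz, R. Ures, *Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms*, J. Inst. Math. Jussieu 1 (2002).

[BLY] C. Bonatti, M. Li, D. Yang, *A robustly chain transitive attractor with singularities of different indices*, J. Inst. Math. Jussieu 12 (2013).

[CLYZ] S. Crovisier, A. da Luz, D. Yang, J. Zhang, *On the notions of singular domination and (multi-)singular hyperbolicity*, Sci. China Math. 63 (2020); arXiv:2003.07099.

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.

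[dL] A. da Luz, *Star flows with singularities of different indices*, arXiv:1806.09011.

[FH] T. Fisher, B. Hasselblatt, *Hyperbolic Flows*, EMS, 2019.

[GW] J. Guckenheimer, R. F. Williams, *Structural stability of Lorenz attractors*, Publ. Math. IHÉS 50 (1979).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[Ma] R. Mañé, *Quasi-Anosov diffeomorphisms and hyperbolic manifolds*, Trans. Amer. Math. Soc. 229 (1977).

[MPP] C. Morales, M. J. Pacifico, E. Pujals, *Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers*, Ann. of Math. 160 (2004).

[NP] M. Nassiri, E. Pujals, *Robust transitivity in Hamiltonian dynamics*, Ann. Sci. Éc. Norm. Supér. 45 (2012).

[PM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

[PYYZ] M. J. Pacifico, F. Yang, J. Yang, R. Zheng, *Komuro expansivity and periodic orbit growth for multi-singular hyperbolic flows*, arXiv:2608.02186.

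[SGW] Y. Shi, S. Gan, L. Wen, *On the singular-hyperbolicity of star flows*, J. Mod. Dyn. 8 (2014); arXiv:1310.8118.

[SS] R. Sacker, G. Sell, *Existence of dichotomies and invariant splittings for linear differential systems I*, J. Differential Equations 15 (1974).

[WY] F. W. Wilson, J. A. Yorke, *Lyapunov functions and isolating blocks*, J. Differential Equations 13 (1973).
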